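\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\ep{\varepsilon}
\newcommand\x{{\bar X}}
\newcommand\rx{{\R[\x]}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The degree bound for Putinar's Positivstellensatz]
{A short proof of the degree bound for Putinar's Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie and Schweighofer bounded the degrees needed in Putinar's representation
of a polynomial $f$ that is positive on a basic closed semialgebraic set. We
give a short proof of their theorem, which even yields a polynomial bound in
place of their exponential one. It quotes only the \L ojasiewicz inequality
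and uses no Positivstellensatz, effective or not. For each point $a$ of a
cube, we write down a certificate for $f$ with an error term proportional to
the squared distance from $a$. Averaging with Bernstein polynomials turns this
error into the variance of a binomial distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rx$ be the ring of real polynomials in $\x=(X_1,\dots,X_n)$, where
$n\ge1$, and put $\|\x\|^2:=X_1^2+\dots+X_n^2$. A tuple
$\bar g=(g_1,\dots,g_m)$ of polynomials describes the set
$$S(\bar g):=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\}.$$
With $g_0:=1$, we define for real $k\ge0$ the convex cone
$$M(\bar g,k):=\left\{\sum_{i=0}^m\sigma_ig_i\;\middle|\;
\sigma_i\text{ a sum of squares in }\rx,\ \deg(\sigma_ig_i)\le k\right\}.$$
The union $M(\bar g)$ of these cones is the \emph{quadratic module} generated
by $\bar g$. It is \emph{archimedean} if it contains $R^2-\|\x\|^2$ for some
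$R\ge1$, in which case $S(\bar g)$ is compact. The elements of $M(\bar g)$ are
nonnegative on $S(\bar g)$. Following Schm\"udgen \cite{smn}, whose
representations also involve products of the $g_i$, Putinar \cite{put} proved
a partial converse.

\begin{theorem}[Putinar]\label{putinar}
If $M(\bar g)$ is archimedean, then it contains every polynomial that is
positive on $S(\bar g)$.
\end{theorem}

The degree of such a representation depends on how small the minimum
$$f^*:=\min\{f(x)\mid x\in S(\bar g)\}$$
is compared with the coefficients of $f=\sum_\alpha f_\alpha\x^\alpha$.
Writing $|\alpha|:=\alpha_1+\dots+\alpha_n$, we measure the latter by the two
norms
$$\|f\|:=\max_\alpha\frac{\alpha_1!\dotsm\alpha_n!}{|\alpha|!}\,|f_\alpha|
\qquad\text{and}\qquad\|f\|_1:=\sum_\alpha|f_\alpha|.$$
Our purpose is to give a simple proof of the following result
\cite[Theorem 6]{ns}.

\begin{theorem}[Nie and Schweighofer]\label{nsbound}
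Let $M(\bar g)$ be archimedean and
$\emptyset\ne S(\bar g)\subseteq(-1,1)^n$. Then there is $c>0$, depending only
on $\bar g$, such that every $f\in\rx$ of degree $d$ with $f^*>0$ satisfies
$$f\in M\left(\bar g,
c\exp\left(\left(d^2n^d\frac{\|f\|}{f^*}\right)^c\right)\right).$$
\end{theorem}

The argument leads directly to a stronger statement, from which Theorem
\ref{nsbound} follows by comparing the two norms.

\begin{theorem}\label{polybound}
Let $R\ge1$, $R^2-\|\x\|^2\in M(\bar g)$ and $S(\bar g)\ne\emptyset$. Then
there are $c_0,\theta\ge1$, depending only on $\bar g$ and $R$, such that
every $f\in\rx$ of degree $d\ge1$ with $f^*>0$ satisfies
$$f\in M\left(\bar g,
c_0\left(\frac{d\,\|f(R\x)\|_1}{f^*}\right)^{2\theta}\right).$$
\end{theorem}

Here $\theta$ is the exponent in the \L ojasiewicz inequality (\ref{loj})
below. Polynomial bounds are known, and so is the exponent $2\theta$. Our
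contribution is the proof, so we describe how the earlier ones proceed.

Nie and Schweighofer use a construction from \cite[Lemma 2.3]{sw3}. With the
help of the \L ojasiewicz inequality, they choose $\lambda$ and $k$ such that
\begin{equation}\label{modified}
f-\lambda\sum_{i=1}^mg_i(1-g_i)^{2k}
\end{equation}
is positive on a cube. To this polynomial they apply the degree bound for
Schm\"udgen's theorem from \cite{sw2}, which rests on an effective version of
P\'olya's theorem, and they return to $M(\bar g)$ by Theorem \ref{putinar}.
The exponential function comes from the large degree and norm of
(\ref{modified}). Baldi and Mourrain \cite{bm} obtained the first polynomial
bound, using multipliers supplied by approximation theory and the effective
Schm\"udgen theorem for the cube due to Laurent and Slot \cite{ls}. With
Parusi\'nski \cite{bmp}, they gave a variant based on approximation of a
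plateau function and on positivity of Bernstein coefficients on a simplex.
Heijmans-Kuryatnikova, Vera and Zuluaga \cite[Theorem 4]{hvz} reached the
exponent $2\theta$ by a short reduction to a cube of dimension $n+m$. There
they invoke the effective Putinar theorem of Baldi and Slot \cite{bs}, which in
turn relies on \cite{ls}.

For polynomials of fixed degree and bounded norm, the optimal order as
$f^*\to0$ has recently been found to be $(f^*)^{-1/2}\log^2(1/f^*)$; see Zhao
and Gan \cite{zg} and the announcement \cite{tb}. The proof in \cite{zg} goes
through the effective Krivine--Stengle Positivstellensatz, rational
approximation and analytic sums of squares. In these results, the dependence of
the constants on $d$ is left unspecified. Elementary proofs are available for
Theorem \ref{putinar} \cite{sw3,ave} and for the mere existence of a degree
bound \cite{kri}.

Each of the quantitative proofs just described passes an auxiliary polynomial
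to another effective Positivstellensatz. We keep the polynomial
(\ref{modified}) and remove that step. The observation is that the elementary
estimates which make (\ref{modified}) positive at a point $a$ can be written as
polynomial identities. In this form they already give a certificate, up to an
error proportional to $\|\x-a\|^2$. The error is then averaged away as in
Bernstein's proof of the Weierstra\ss{} theorem \cite{ber}. Neither the
coefficients nor the derivatives of (\ref{modified}) have to be estimated, and
Theorem \ref{putinar} is not used.

Section \ref{optimization} records what Theorem \ref{polybound} says about
polynomial optimization. Section \ref{proof} contains the proofs of Theorems
\ref{polybound} and \ref{nsbound}.

\section{Convergence rate of Lasserre's relaxations}\label{optimization}

Lasserre \cite{las} proposed to approximate the minimum $f^*$ of an arbitrary
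polynomial $f$ from below by the numbers
$$f_k^*:=\sup\{t\in\R\mid f-t\in M(\bar g,k)\},$$
each of which is the value of a semidefinite program. Theorem \ref{nsbound}
bounds the error by a negative power of $\log k$ \cite[Theorem 8]{ns}. The same
deduction, starting from Theorem \ref{polybound}, gives a negative power of
$k$.

\begin{corollary}
Let $\bar g$, $R$, $c_0$ and $\theta$ be as in Theorem \ref{polybound}. For
every $f\in\rx$ of degree $d\ge1$ and every integer $k\ge c_0(3d)^{2\theta}$,
$$0\le f^*-f_k^*\le3d\,\|f(R\x)\|_1\left(\frac{c_0}k\right)^{1/(2\theta)}.$$
\end{corollary}

\begin{proof}
Put $F:=\|f(R\x)\|_1$ and call the right hand side $\eta$. We have $\eta\le F$
by the assumption on $k$, and $|f^*|\le F$ because
$S(\bar g)\subseteq[-R,R]^n$. Thus $h:=f-f^*+\eta$ satisfies
$\|h(R\x)\|_1\le3F$ and $h^*=\eta$. Since $c_0(3dF/\eta)^{2\theta}=k$, Theorem
\ref{polybound} gives $h\in M(\bar g,k)$.
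\end{proof}

\section{The proof}\label{proof}

The one result we quote is the \emph{\L ojasiewicz inequality}
\cite[Corollary 2.6.7]{bcr}: if $u$ and $v$ are continuous semialgebraic
functions on a compact semialgebraic set and $u$ vanishes wherever $v$ does,
then $|u|^\theta\le C|v|$ on this set for some $C,\theta\ge1$.

We compute with certificates of nonnegativity on the unit ball, that is, in
the cones
$$T_k:=M(1-\|\x\|^2,k).$$
As there is only one generator, such certificates can be multiplied:
$T_kT_\ell\subseteq T_{k+\ell}$. Note also that
\begin{equation}\label{linear}
2(1\pm X_j)=(1\pm X_j)^2+\sum_{i\ne j}X_i^2+(1-\|\x\|^2)\in T_2.
\end{equation}
A statement containing $\pm$ is always meant for both signs, and $\|x\|$ is
the Euclidean norm of $x\in\R^n$.

The first lemma turns the usual Lipschitz estimate (i) into a certificate
(iii). Part (ii) and the identity behind it are well known; see for example
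\cite[Lemma 2]{hvz}.

\begin{lemma}\label{lipschitz}
Let $d\ge1$, let $p=\sum_\alpha p_\alpha\x^\alpha$ have degree at most $d$, and
let $L>0$ satisfy $L\ge\sum_\alpha|\alpha||p_\alpha|$. Then for all
$a,x\in[-1,1]^n$ and $\ep>0$,
\begin{enumerate}[(i)]
\item $|p(x)-p(a)|\le L\|x-a\|$,
\item $\|p\|_1-p\in T_{2d}$,
\item $p-p(a)+\ep+\frac{L^2}\ep\|\x-a\|^2\in T_{2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a monomial $\x^\alpha=X_{j_1}\dotsm X_{j_s}$, where $s=|\alpha|$, we have
\begin{equation}\label{telescope}
\x^\alpha-a^\alpha=\sum_{\nu=1}^s
a_{j_1}\dotsm a_{j_{\nu-1}}(X_{j_\nu}-a_{j_\nu})X_{j_{\nu+1}}\dotsm X_{j_s}.
\end{equation}
Evaluation at $x$ gives (i). For the other two parts we use the rule
$$U\pm u\in T_k\text{ and }V\pm v\in T_\ell\implies UV\pm uv\in T_{k+\ell},$$
which holds because $2(UV\pm uv)=(U+u)(V\pm v)+(U-u)(V\mp v)$. With
(\ref{linear}), it yields $1\pm\x^\alpha\in T_{2|\alpha|}$ and hence (ii).

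Now put $t:=\ep/L$ and $\varrho:=t+\|\x-a\|^2/t\in T_2$. Completing the square
shows that $\varrho\pm(X_j-a_j)\in T_2$. Since also $1\pm a_j$ and $1\pm X_j$
lie in $T_2$, the rule applies to each summand of (\ref{telescope}) and gives
$|\alpha|\varrho\pm(\x^\alpha-a^\alpha)\in T_{2|\alpha|}$. Choose the sign of
$p_\alpha$, multiply by $|p_\alpha|$ and sum over $\alpha$. After adding a
nonnegative multiple of $\varrho$, we get $L\varrho+p-p(a)\in T_{2d}$, which
is (iii).
\end{proof}

For real $y\le1$, the number $y(1-y)^r$ is at most $y$ and at most $1/r$.
These two inequalities control the summands in (\ref{modified}), and they have
certificates as well.

\begin{lemma}\label{penalty}
Let $D,r\ge1$ be integers and let $g\in\rx$ satisfy $\deg g\le D$ and
$\|g\|_1\le1$. Then
$$g-g(1-g)^r\in T_{2Dr}\qquad\text{and}\qquad\frac1r-g(1-g)^r\in T_{2Dr}.$$
\end{lemma}

\begin{proof}
Put $\varphi_j:=g(1-g)^j$. By Lemma \ref{lipschitz}(ii), $1-g\in T_{2D}$. For
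$0\le j<r$ we therefore have $\varphi_j-\varphi_{j+1}=g^2(1-g)^j\in T_{2Dr}$,
and consequently $\varphi_j-\varphi_r\in T_{2Dr}$. The case $j=0$ is the first
claim. The second follows by summing a geometric series:
\[
1-r\varphi_r=(1-g)^r+\sum_{j=0}^{r-1}(\varphi_j-\varphi_r).\qedhere
\]
\end{proof}

The next lemma takes the place of an effective Positivstellensatz. It is the
argument of Bernstein \cite{ber} and Korovkin \cite{kor}, applied to
certificates instead of inequalities between functions. Bernstein polynomials
have served for degree bounds before, see \cite{kl,bmp}. What matters here is
that $h$ itself is not approximated, so that its size plays no role.

\begin{lemma}\label{glue}
Let $h\in\rx$ and $K\ge0$. If $h+K\|\x-a\|^2\in T_\ell$ for all
$a\in[-1,1]^n$, then $h+Kn/N\in T_{\ell+2nN}$ for every integer $N\ge1$.
\end{lemma}

\begin{proof}
Let $a$ run through the points with coordinates $a_j=2\nu_j/N-1$, where
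$\nu_j\in\{0,\dots,N\}$. By (\ref{linear}), the polynomials
$$B_a:=\prod_{j=1}^n\binom N{\nu_j}\left(\frac{1+X_j}2\right)^{\nu_j}
\left(\frac{1-X_j}2\right)^{N-\nu_j}$$
lie in $T_{2nN}$. The binomial theorem and the formula for the variance of the
binomial distribution say that $\sum_aB_a=1$ and
$\sum_aB_a(X_j-a_j)^2=(1-X_j^2)/N$. Hence
\[
h+\frac{Kn}N=\sum_aB_a\bigl(h+K\|\x-a\|^2\bigr)+\frac KN\|\x\|^2
\in T_{\ell+2nN}.\qedhere
\]
\end{proof}

It remains to put the three lemmas together. The way in which the
\L ojasiewicz inequality enters in (\ref{value}) is similar to
\cite[Proposition 1]{hvz}.

\begin{proof}[Proof of Theorem \ref{polybound}]
After substituting $R\x$ for $\x$ and multiplying the $g_i$ by positive
constants, we may assume that $R=1$ and $\|g_i\|_1\le1$ for all $i$. Then
$S:=S(\bar g)\subseteq[-1,1]^n$; in particular $m\ge1$. Fix integers
$D,k_0\ge1$ with $\deg g_i\le D$ for all $i$ and
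$1-\|\x\|^2\in M(\bar g,k_0)$. The latter implies
\begin{equation}\label{transfer}
T_\ell\subseteq M(\bar g,\ell+k_0)\qquad\text{for all }\ell.
\end{equation}
The \L ojasiewicz inequality provides $C,\theta\ge1$ with
\begin{equation}\label{loj}
\dist(a,S)^\theta\le-C\min\{0,g_1(a),\dots,g_m(a)\}
\qquad\text{for all }a\in[-1,1]^n.
\end{equation}
Now let $f$ be of degree $d\ge1$ with $f^*>0$, and set
\begin{gather*}
\ep:=\frac{f^*}4,\qquad\kappa:=\frac{d\|f\|_1}\ep,\qquad
\lambda:=C\ep\kappa^\theta,\qquad L:=\ep\kappa+D\lambda,\\
k:=\left\lceil\frac{m\lambda}\ep\right\rceil,\qquad
q:=\sum_{i=1}^mg_i(1-g_i)^{2k}\in M(\bar g,4Dk).
\end{gather*}

Consider a point $a\in[-1,1]^n$ and put $\delta:=\dist(a,S)$. Choose
$g\in\{0,g_1,\dots,g_m\}$ with $g(a)$ minimal and let $p:=f-\lambda g$.
Comparing $a$ with a nearest point of $S$, we get
$f(a)\ge f^*-\ep\kappa\delta$ from Lemma \ref{lipschitz}(i). By (\ref{loj})
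and the inequality $y\le1+y^\theta$ for $y\ge0$,
\begin{equation}\label{value}
p(a)\ge4\ep-\ep\kappa\delta+\ep(\kappa\delta)^\theta\ge3\ep.
\end{equation}
Since $\sum_\alpha|\alpha||p_\alpha|\le d\|f\|_1+D\lambda=L$, Lemma
\ref{lipschitz}(iii) now shows that
\begin{equation}\label{first}
f-\lambda g-2\ep+\frac{L^2}\ep\|\x-a\|^2\in T_{2\max\{d,D\}}.
\end{equation}
Next, apply Lemma \ref{penalty} with $r=2k$ to the summands of $q$. If
$g\ne0$, use its first claim for one index $i$ with $g_i=g$. For all remaining
indices, use its second claim. This gives $g+\frac m{2k}-q\in T_{4Dk}$ and so,
by the choice of $k$,
\begin{equation}\label{second}
\lambda g+\ep-\lambda q\in T_{4Dk}.
\end{equation}
When we add (\ref{first}) and (\ref{second}), the polynomial $g$ cancels:
$$(f-\lambda q-\ep)+\frac{L^2}\ep\|\x-a\|^2\in T_{2d+4Dk}.$$

This holds for every $a\in[-1,1]^n$. Lemma \ref{glue} with $K:=L^2/\ep$ and
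$N:=\lceil nL^2/\ep^2\rceil$, for which $Kn/N\le\ep$, yields
$f-\lambda q\in T_{2d+4Dk+2nN}$. By (\ref{transfer}),
$$f=(f-\lambda q)+\lambda q\in M(\bar g,k_0+2d+4Dk+2nN).$$
Finally, $f^*\le\|f\|_1$ implies $1\le d\le\kappa$, and we have
$k\le mC\kappa^\theta+1$ and $N\le n(1+CD)^2\kappa^{2\theta}+1$. So the degree
is at most $\kappa^{2\theta}=(4d\|f\|_1/f^*)^{2\theta}$ times a constant that
does not depend on $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nsbound}]
Choose $R\ge1$ with $R^2-\|\x\|^2\in M(\bar g)$ and take $c_0,\theta$ from
Theorem \ref{polybound}. Positive constants lie in $M(\bar g,0)$, so let
$d\ge1$ and put $\omega:=d^2n^d\|f\|/f^*$. By the multinomial theorem,
\begin{equation}\label{norms}
\|f(t\x)\|_1\le\|f\|\sum_{j=0}^d(nt)^j\le2d(nt)^d\|f\|
\qquad\text{for }t\ge1/n.
\end{equation}
Since $S(\bar g)\subseteq(-1,1)^n$, we have $f^*\le\|f\|_1$, and the case $t=1$
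gives $d\le2\omega$. By the case $t=R$, the degree in Theorem \ref{polybound}
is at most
\begin{equation}\label{last}
c_0(2\omega R^d)^{2\theta}\le c_0\exp(A\omega),
\qquad\text{where }A:=4\theta(1+\log R).
\end{equation}
For every $c\ge2$ we have $A\omega\le A^2+\omega^2\le A^2+1+\omega^c$. Hence
$c:=c_0\exp(A^2+1)$ has the required property.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{nsbound}, the degree is in fact
polynomial in $\omega$. If $n=1$, then $1-X_1^2\in M(\bar g)$ by Theorem
\ref{polybound}, so we can take $R=1$ on the left of (\ref{last}). If $n\ge2$,
choose $t\in[1/2,1)$ with $S(\bar g)\subseteq[-t,t]^n$. Then
$f^*\le\|f(t\x)\|_1$, and (\ref{norms}) gives $t^{-d}\le2\omega$. Therefore
$R^d\le(2\omega)^\gamma$ with $\gamma:=\log R/\log(1/t)$, and the degree is at
most $c_0(2\omega)^{2\theta(1+\gamma)}$.
\end{remark}

\end{document}
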